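\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{df}{Definition}

\newcommand{\ah}{{\mathfrak a}}
\newcommand{\be}{{\mathfrak b}}
\newcommand{\ce}{{\mathfrak c}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\el}{{\mathfrak l}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\es}{{\mathfrak s}}
\newcommand{\te}{{\mathfrak t}}
\newcommand{\ut}{{\mathfrak u}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BS}{{\mathbb S}}
\newcommand{\BV}{{\mathbb V}}
\newcommand{\BZ}{{\mathbb Z}}
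\newcommand{\ap}{\alpha}
\newcommand{\esi}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\GR}[2]{\mathsf{#1}_{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Ad-nilpotent ideals with the same nilpotent orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two ad-nilpotent ideals of a Borel subalgebra of a complex semisimple Lie algebra are equivalent if their generic elements are conjugate. We prove that this relation is generated by the moves $\ce\to P{\cdot}\ce$, where $P$ is a standard parabolic subgroup such that $P{\cdot}\ce$ is again a subspace, and that every equivalence class is a contractible poset. The proofs are case-free and apply to all cyclically graded semisimple Lie algebras. In the classical types, the minimal parabolic subgroups and four explicit further moves suffice. We also give a uniform construction of the ideals of minimal dimension in a class, and settle two questions and two conjectures of Panyushev and Yakimova.
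\end{abstract}
\maketitle

\section*{Introduction}

\noindent
Let $B$ be a Borel subgroup of a connected complex semisimple group $G$, and let $\cI$ be the poset of $B$-stable subspaces of the nilradical of $\be$. For $\ce\in\cI$, the set $G{\cdot}\ce$ is the closure of a nilpotent orbit $\co(\ce)$. The fibres $\cI_\co$ of the map $\ce\mapsto\co(\ce)$ are the equivalence classes of Sommers~\cite{som}. None of them is empty, and inclusion of ideals generates the closure order on orbits~\cite{som}. Since $\cI$ is just the set of upper ideals of the root poset, a description of the classes amounts to a combinatorial presentation of the poset of nilpotent orbits.

Operations on ideals that preserve the orbit go back to Mizuno~\cite{miz} and to De Concini, Lusztig and Procesi~\cite{dlp}. Fenn and Sommers~\cite{fs} proved that in type $\GR{A}{n}$ the simplest of them, the basic move, is transitive on each class. Fenn~\cite{fenn} conjectured that transitivity holds in every type once further operations are allowed. As reported in~\cite{fs}, this was checked by computer in the exceptional types and left open in types $\GR{B}{n}$, $\GR{C}{n}$, $\GR{D}{n}$. Panyushev and Yakimova asked whether the Hasse diagram of $\cI_\co$ is at least connected~\cite[Section~7, Question~1]{py}.

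In this article, we solve the transitivity problem in all types. If $P\supset B$ is a parabolic subgroup and $P{\cdot}\ce$ is a subspace, we call $\ce\to P{\cdot}\ce$ a {\it move}. Moves can be recognised from the root system (Lemma~\ref{lm:euler}). Our first main result is that {\it two ideals have the same orbit if and only if they are joined by a chain of moves and their inverses} (Theorem~\ref{thm:trans}). For the classical algebras, a finite list of moves is enough, independently of the rank. Besides those with $P$ minimal, we use only the following (Theorem~\ref{thm:classical}):

(1) \ for $\GR{B}{n}$, one move coming from $\GR{B}{3}$;

(2) \ for $\GR{C}{n}$, one move coming from $\GR{C}{4}$;

(3) \ for $\GR{D}{n}$, two moves coming from $\GR{D}{4}$ and $\GR{D}{6}$.

\noindent
These moves are defined independently of~\cite{fenn}, and we have not compared the two lists.

Our second main result is that {\it every poset $\cI_\co$ is contractible} (Theorem~\ref{thm:contr}). Equivalently, the $N$-regions into which Gunnells and Sommers divide the dominant chamber are contractible. In type $\GR{A}{n}$, these are, up to boundary, the regions of the canonical left cells of the affine Weyl group~\cite[Section~5]{gs}.

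Both results rest on a Morse-theoretic study of the length function on an $N$-region. It is known that the global minimum is attained at half the Dynkin element~\cite{gs}, in line with Kempf's theory of instability~\cite{kempf}. We show that there are no other critical points. The local problem at a point is a problem about a $\BZ$-graded Lie algebra. We therefore work with graded algebras throughout, and the two main results hold for all of Vinberg's $\theta$-groups.

Sommers' formula for the least dimension of an ideal in $\cI_\co$ was known through case-by-case computations~\cite{fang,kaw,som}. We prove it uniformly, for all gradings, and in the sharper form predicted by~\cite[Conjecture~4.3]{py} (Theorem~\ref{thm:min}). Finally, we give counterexamples to Question~2 and Conjecture~3.5 of~\cite{py}.

{\bf Notation.} If $x$ acts semisimply on $M$ with real eigenvalues, then $M(x;a)$ is the $a$-eigenspace, and $M(x;{\ge}a)$, $M(x;{>}a)$, etc.\ are the corresponding sums of eigenspaces. Centralisers of a semisimple element $y$ are written $\g^y$, $G^y$. Gothic letters denote Lie algebras of the corresponding groups. We refer to~\cite{cm} for nilpotent orbits.

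\section{Preliminaries on gradings and ideals}

\subsection{Graded Lie algebras}
Let $\g=\bigoplus_{j\in\BZ/m}\g_j$ be a graded semisimple Lie algebra. Here $1\le m\le\infty$, and $m=\infty$ means a $\BZ$-grading. From now on, $T\subset B$ are a maximal torus and a Borel subgroup of the connected group $G_0$, and $\ut=[\be,\be]$. Let $E\subset\te$ be the real span of the cocharacters and $E^+$ the closed dominant chamber. The Killing form makes $E$ Euclidean and identifies it with $E^*$.

An {\it ideal} is a $B$-stable subspace of $\g_1$ whose weights are all positive on some element of $E$. Let $\cI$ be the poset of ideals. For $m=1$, this is the poset of the Introduction. For $m=\infty$, it consists of all $B$-stable subspaces of $\g_1$. There are finitely many nilpotent $G_0$-orbits in $\g_1$~\cite{vin}, so the closed irreducible set $G_0{\cdot}\ce$ has a dense orbit $\co(\ce)$. Put $\cI_\co=\{\ce\in\cI\mid\co(\ce)=\co\}$. We use the same notions for reductive $\BZ$-graded algebras, where the centre plays no role.

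A {\it triple} means an $\mathfrak{sl}_2$-triple $\{e,h,f\}$, possibly zero, with $e\in\g_1$, $h\in\g_0$, $f\in\g_{-1}$. Every nilpotent $e\in\g_1$ lies in a triple, and the orbit $\co=G_0{\cdot}e$ determines the conjugate $h_\co\in E^+$ of $h$~\cite{vin}. We have
\begin{equation}\label{eq:sl2}
\g_1(h;{>}0)\subset[\g_0,e],\qquad\text{and}\qquad (u,h)=0\ \text{ whenever }\ [u,e]=0 .
\end{equation}
The {\it Dynkin ideal} $\g_1(h_\co;{\ge}2)$ belongs to $\cI_\co$.

For $m=\infty$, we say that $\ce$ is {\it full} if $G_0{\cdot}\ce=\g_1$. This holds as soon as $\ce+[\g_0,e]=\g_1$ for some $e\in\ce$. Elements of the dense orbit in $\g_1$ are called {\it generic}.

\subsection{Ideals and half-spaces}
For $m=1$, the next lemma is due to Shi~\cite{shi}; see also~\cite{cp}.

\begin{lm}\label{lm:half}
For any $\ce\in\cI$, the set $\{x\in E^+\mid \g_1(x;{\ge}1)=\ce\}$ has nonempty interior.
\end{lm}
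\begin{proof}
Put $\es_0=\ut$, $\es_1=\ce$, $\es_{-1}=\ce^\perp\cap\g_{-1}$, and $\es_{\pm(j+1)}=[\es_{\pm1},\es_{\pm j}]$ for $j\ge1$. The space $[\es_1,\es_{-1}]\subset\g_0$ is orthogonal to $\be$, so it lies in $\es_0$. The Jacobi identity now gives $[\es_i,\es_j]\subset\es_{i+j}$ for all $i,j\in\BZ$. Let $\Lambda$ consist of $(0,-1)$ and the pairs $(\gamma,j)$ with $\gamma$ a weight of $\es_j$. Note that $(0,j)\in\Lambda$ implies $j<0$.

Suppose that a nonempty sum of elements of $\Lambda$ vanishes, and take a shortest one. It has a term $(\gamma,j)$ with $\gamma\ne0$, and hence a term $(\gamma',j')$ with $(\gamma,\gamma')<0$. A nonzero $v\in\es_j$ of weight $\gamma$ lies in a copy of $\mathfrak{sl}_2$ whose semisimple element is a positive multiple of $\gamma$. Thus $\ad v$ is injective on vectors of weight $\gamma'$, and $(\gamma+\gamma',j+j')\in\Lambda$. This shortens the sum, a contradiction.

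By Gordan's theorem, some linear form $(\gamma,j)\mapsto\gamma(x)-jc$ is positive on the finitely many elements of $\Lambda$ with $|j|\le1$. Here $c>0$, and we may take $c=1$. Then $x$ is strictly dominant, the weights of $\ce$ are $>1$ on $x$, and those of $\g_1/\ce$ are $<1$.
\end{proof}

\subsection{Moves}
\begin{df}
A {\it move} $\ce\to\ce'$ is a pair of ideals such that $\ce'=P{\cdot}\ce$ for a parabolic subgroup $P\supset B$ of $G_0$. It is {\it of rank one} if $P$ can be taken with $\dim P/B=1$.
\end{df}

Moves preserve the orbit. The basic moves of~\cite{fs} are of rank one.

\begin{lm}\label{lm:euler}
Let $\ce\subset\ce'$ be ideals, with $\ce'$ stable under $P$, and let $W_P$ be the Weyl group of $P$. Then $\ce'=P{\cdot}\ce$ if and only if the product of the weights of $\ce'/\ce$ is nonzero in the coinvariant algebra of\/ $W_P$.
\end{lm}
\begin{proof}
Each $v\in\ce'$ defines a section of $P\times_B(\ce'/\ce)$, which has a zero exactly when $v$ lies in the closed set $P{\cdot}\ce$. These sections generate the bundle, so a general one is transversal to the zero section. It therefore has a zero if and only if the top Chern class is nonzero in $H^*(P/B,\BC)$. Up to sign, this class is the product in question.
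\end{proof}

\subsection{Localisation}\label{subs:loc}
For $x\in E^+$, put $\el=\g[x]:=\bigoplus_{j\in\BZ}\g_j(x;j)$. This subalgebra contains $\te$ and is $\BZ$-graded by $\ad x$. It is reductive. Indeed, for finite $m$ it is the fixed algebra of $\theta^{-1}\exp(\frac{2\pi i}{m}\ad x)$, where the automorphism $\theta$ defines the grading. If $m=\infty$ and the grading is defined by $\chi\in E$, then
\[
\g[\chi+y]=\g^y\qquad\text{and}\qquad \g_1(\chi+y;{\ge}1)=\g_1(y;{\ge}0).
\]

An ideal $\ah\subset\el_1$, relative to $B\cap L_0$, gives the ideal $\iota_x(\ah)=\ah\oplus\g_1(x;{>}1)$ of $\g$. Let $Q\supset B\cap L_0$ be parabolic in $L_0$ and put $P=Q\exp\g_0(x;{>}0)$. Then $P{\cdot}\iota_x(\ah)=Q{\cdot}\ah+\g_1(x;{>}1)$. Hence $\iota_x$ takes moves to moves. Taking $Q=L_0$, we see that it induces an order-preserving map on orbits, $\co(\ah)\mapsto\co(\iota_x(\ah))$.

If $u\in E$ is small, then $x+u\in E^+$ if and only if $u$ is dominant for $\el_0$. In this case,
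\begin{equation}\label{eq:loc}
\g_1(x+u;{\ge}1)=\iota_x\bigl(\el_1(u;{\ge}0)\bigr)\qquad\text{and}\qquad\g[x+u]=\el^u .
\end{equation}
In particular, a composite of two localisations is a localisation.

\section{A transitivity theorem}

\noindent
We say that an equivalence relation $\approx$ on $\cI$ is {\it complete at} $x\in E^+$ if $\iota_x(\ah)\approx\iota_x(\ah')$ for all ideals $\ah,\ah'$ of $\g[x]$ with $\co(\ah)=\co(\ah')$.

\begin{prop}\label{prop:descent}
Let $\mathcal C$ be a class of an equivalence relation $\approx$ on $\cI$.
\begin{itemize}
\item[\sf (i)] If $\approx$ is complete at every point, then $\mathcal C$ contains a Dynkin ideal.
\item[\sf (ii)] Let $\g\ne0$ be semisimple and $\BZ$-graded by $\chi$, and let $\approx$ be complete at every $x\ne\chi$. Then there are a unit vector $y\in E^+$, a triple $\{e,h,f\}$ in $\g^y$ and $c\in\BR$ such that
\[
\chi=\tfrac12h+cy\qquad\text{and}\qquad\g_1(y;{\ge}0)\in\mathcal C .
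\]
This ideal is the Dynkin ideal of $G_0{\cdot}e$ if $c<0$, and it is full if $c\ge0$. If $c>0$, then $\BC y$ is a Cartan subalgebra of the centraliser of the triple.
\end{itemize}
\end{prop}
\begin{proof}
(i) Consider the set of $x\in E^+$ such that $\g_1(x;{>}1)\subset\ce\subset\g_1(x;{\ge}1)$ for some $\ce\in\mathcal C$. It is closed, and nonempty by Lemma~\ref{lm:half}. Let $x$ be any shortest vector in it, and write $\ce=\iota_x(\ah)$ and $\el=\g[x]$. Take a triple in $\el$ with $e\in\co(\ah)$ and $h=h_{\co(\ah)}$, and put $u=\frac12h-x$. Then $u$ is dominant for $\el_0$, and the Dynkin ideal of $\co(\ah)$ is $\el_1(u;{\ge}0)$. By completeness and~\eqref{eq:loc}, we have $\g_1(x+\esi u;{\ge}1)\in\mathcal C$ for small $\esi>0$.

Since $[u,e]=0$, Eq.~\eqref{eq:sl2} gives $(x,u)=-|u|^2$. Minimality of $|x|$ forces $u=0$. Hence $h=2x\in E^+$ and $\g_1(h;{\ge}2)\in\mathcal C$.

(ii) Consider the set of unit vectors $y\in E^+$ such that $\g_1(y;{>}0)\subset\ce\subset\g_1(y;{\ge}0)$ for some $\ce\in\mathcal C$. It is compact and nonempty. Choose $y$ in it with $c=(\chi,y)$ minimal. Put $\el=\g^y$ and $\ah=\ce\cap\el_1$, take a triple as in (i), and set $u=\frac12h-\chi+cy$. As before, $y+\esi u\in E^+$ and $\g_1(y+\esi u;{\ge}0)\in\mathcal C$ for small $\esi>0$.

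Both $y$ and $u$ commute with $e$, so they are orthogonal to $h$. It follows that $(y,u)=0$ and $(\chi,u)=-|u|^2$. Therefore
\[
\frac{(\chi,y+\esi u)}{|y+\esi u|}=c-\esi|u|^2+O(\esi^2),
\]
and again $u=0$. This proves the displayed assertions. In particular, $\el_1\subset\g_1(h;2)$, so $e$ is generic in $\el_1$.

If $c<0$, then $h$ is dominant and $\g_1(y;{\ge}0)=\g_1(h;{\ge}2)$. If $c\ge0$, then
$\g_1(y;{\le}0)\subset\g_1(h;{\ge}2)\subset[\g_0,e]$,
so $\g_1(y;{\ge}0)$ is full.

Finally, suppose that $c>0$ and the last assertion fails. Then some semisimple $v\ne0$ with real eigenvalues is orthogonal to $y$ and commutes with $y,e,h,f$. It lies in $\el_0$, and after conjugating by $L_0$ we may assume that $v\in E$ is dominant for $\el_0$. The ideal $\el_1(v;{\ge}0)$ contains $e$, so it is full in $\el_1$. Hence $\g_1(y+\esi v;{\ge}0)\in\mathcal C$. But $(\chi,v)=0$, so $(\chi,y+\esi v)/|y+\esi v|<c$, a contradiction.
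\end{proof}

\begin{thm}\label{thm:trans}
For any graded semisimple Lie algebra, two ideals have the same orbit if and only if they are joined by a chain of moves and their inverses.
\end{thm}
\begin{proof}
Let $\approx$ be the equivalence relation generated by moves. Suppose first that $m=\infty$, and use induction on $\dim\g$. For $y\ne0$, the algebra $\g^y$ is smaller than $\g$, so $\approx$ is complete at every $x\ne\chi$. By Proposition~\ref{prop:descent}(ii), an ideal that is not full is equivalent to the Dynkin ideal of its orbit. A full ideal is joined to $\g_1$ by one move, with $P=G_0$.

For finite $m$, the case just proved shows that $\approx$ is complete at every point, and Proposition~\ref{prop:descent}(i) applies.
\end{proof}

\begin{cl}
The Hasse diagram of $\cI_\co$ is connected. In particular, if all ideals in $\cI_\co$ have the same dimension, then there is only one.
\end{cl}

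For $m=1$, the second assertion was obtained from a classification in~\cite[Section~6]{py}, where an a priori proof was requested. Combining the theorem with Lemma~\ref{lm:euler} and Sommers' description of the closure order, we get the following presentation.

\begin{cl}
The poset of nilpotent orbits of a semisimple Lie algebra is the quotient of the poset of upper ideals of positive roots by the following identifications. Two ideals $I\subset I'$ are identified if, for some standard parabolic subgroup $W_P$ of the Weyl group, $I'$ is $W_P$-stable and $\prod_{\gamma\in I'\setminus I}\gamma$ is nonzero in the coinvariant algebra of\/ $W_P$.
\end{cl}

\section{Elementary moves in the classical Lie algebras}

\noindent
Each row of Table~\ref{tab} specifies a $\BZ$-graded simple Lie algebra $\el$ and an ideal $\ah\subset\el_1$. Simple roots are numbered as in Bourbaki, and the last column is explained below. These four ideals are full, by Lemma~\ref{lm:euler} or by the way they arise in Case~4 below. Thus $\ah\to\el_1$ is a move.

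\begin{table}[htb]
\begin{center}
\begin{tabular}{c|c|l|l}
$\el$ & degrees of $\ap_1,\ap_2,\dots$ & weights of $\el_1/\ah$ & word\\ \hline
$\GR{B}{3}$ & $0,1,0$ & $\ap_2,\ \ap_2{+}\ap_3$ & $(1,0,-1)$\\
$\GR{C}{4}$ & $1,0,0,1$ & $\ap_1,\ \ap_4,\ \ap_3{+}\ap_4$ & $(\frac12,-\frac12,\frac32,\frac12)$\\
$\GR{D}{4}$ & $0,1,0,0$ & $\ap_2,\ \ap_2{+}\ap_3$ & $(1,0,0,-1)$\\
$\GR{D}{6}$ & $1,0,0,1,0,0$ & $\ap_1,\ \ap_4,\ \ap_3{+}\ap_4,\ \ap_4{+}\ap_5,\ \ap_4{+}\ap_6$ & $(1,0,-1,2,1,0)$\\ \hline
\end{tabular}\vskip1ex
\caption{The four additional moves}\label{tab}
\end{center}
\end{table}

\begin{df}
A move $\iota_x(\ah\oplus\ah')\to\iota_x(\el_1\oplus\ah')$ is {\it of type} $\GR{B}{3}$, $\GR{C}{4}$, $\GR{D}{4}$ or $\GR{D}{6}$ if $\el$ is a simple factor of $\g[x]$, the pair $(\el,\ah)$ is as in that row of Table~\ref{tab}, and $\ah'$ is an ideal for the remaining factors. These moves and the moves of rank one are called {\it elementary}.
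\end{df}

\begin{thm}\label{thm:classical}
Let $\g$ be a classical simple Lie algebra, either ungraded $(m=1)$ or $\BZ$-graded. Two ideals have the same orbit if and only if they are joined by a chain of elementary moves and their inverses. Apart from moves of rank one, it suffices to use type $\GR{B}{3}$ in $\mathfrak{so}_{2n+1}$, type $\GR{C}{4}$ in $\mathfrak{sp}_{2n}$, types $\GR{D}{4}$ and $\GR{D}{6}$ in $\mathfrak{so}_{2n}$, and none in $\mathfrak{sl}_n$.
\end{thm}

The proof takes up the rest of this section. Let $\approx$ be the equivalence relation generated by elementary moves. It is preserved by localisation, and the simple factors of $\g[x]$ are classical. The proof of Theorem~\ref{thm:trans} therefore reduces us to the following claim.

\smallskip
{\it Let $\g$ be simple, classical and $\BZ$-graded, and let $\approx$ be complete at every $x\ne\chi$. Then $\ce\approx\g_1$ for every full ideal $\ce$.}
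\smallskip

If $\g$ has rank at most $2$, then $\g_1=0$ or $\dim G_0/B\le1$, and the claim is clear. So assume that the rank is at least $3$. Fix $y$, $\{e,h,f\}$ and $c$ as in Proposition~\ref{prop:descent}(ii) for the class of $\ce$. Since $\ce$ is full, $e$ is generic in $\g_1$ whenever $c\le0$.

\subsection{Words and segments}
Let $\BV=\bigoplus\BV_a$ be the natural module, graded by the eigenvalues of $\chi$. Take a $B$-stable complete flag in $\BV$, or a maximal isotropic one if $\g$ is orthogonal or symplectic. Its {\it word} lists the degrees of its successive quotients, starting from the line. The elements of $\g_1$ that preserve the flag form an ideal. This ideal is determined by the word, up to a graded diagram automorphism in type $\GR{D}{n}$, which does not affect the claim. We apply the terms ``full'' and $\approx$ to words, and call a word {\it good} if its ideal is equivalent to $\g_1$.

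The ideal $\g_1$ is given by the {\it sorted} word. This word is non-increasing, and also non-negative in types $\mathsf{B},\mathsf{C},\mathsf{D}$. Completeness gives two rules:
\begin{itemize}
\item a block of consecutive letters (not the whole word in type $\mathsf A$) may be replaced by any block with the same orbit in the corresponding algebra $\mathfrak{gl}$;
\item in types $\mathsf{B},\mathsf{C},\mathsf{D}$, a proper tail may be replaced by any tail with the same orbit in the corresponding smaller orthogonal or symplectic algebra.
\end{itemize}
In particular, a full proper tail may be sorted.

We use Zelevinsky's language of segments. A {\it segment} $\Delta=[a,b]$ is a homogeneous Jordan chain occupying the degrees $a,a+1,\dots,b$. Its {\it top} is $b$, and its word is $(b,b-1,\dots,a)$. Put $[a]=[a,a]$ and $\Delta^*=[-b,-a]$, and call $\Delta$ {\it symmetric} if $a=-b$. We say that $\Delta$ {\it precedes} $\Delta'=[a',b']$ if $a<a'\le b+1\le b'$. By the Clebsch--Gordan formula, this happens exactly when the map
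\[
\ad e:\Hom(\Delta,\Delta')_0\to\Hom(\Delta,\Delta')_1
\]
is not onto. Two segments are {\it linked} if one precedes the other.

Adjacent unlinked segments commute modulo $\approx$. Indeed, exchanging adjacent letters whose difference is not $\pm1$ does not change the ideal, and moves of rank one give
\[
(d,d-1,d)\approx(d,d,d-1),\qquad(d,d+1,d)\approx(d+1,d,d).
\]
Hence a letter commutes with any segment containing it. Unlinked segments are either nested or at distance at least $2$, so the assertion follows. (These relations are familiar from Reineke's monoid of generic extensions~\cite{rei}.)

\subsection{The special linear algebras}
Decompose $\BV$ into segments that are stable under $y$ and the triple, and order them so that the eigenvalues of $y$ do not increase. Since $e$ is generic in $\g^y_1$, the word $(\Delta_1,\dots,\Delta_k)$ is equivalent to $\ce$. No segment precedes a later one. For $c\le0$ this is because $e$ is generic, and for $c>0$ because $cy$ acts on each segment by its midpoint. Conversely, any word of segments with this property is full.

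Commuting unlinked neighbours, we may assume that $\Delta_1$ is a shortest segment among those with the largest top. The property then survives the deletion of the first letter. So the tail is full, and sorting it yields the sorted word.

\subsection{The orthogonal and symplectic algebras}
We use two observations.

{\sf (F)} {\it The word $(\Delta;\tau)$ is full if the midpoint of $\Delta$ is non-negative and $\tau$ is the sorted word of a sum of symmetric segments.} This follows from~\eqref{eq:sl2}, exactly as in the case $c\ge0$ of Proposition~\ref{prop:descent}.

{\sf (G)} {\it A full word is good if it consists of one or more positive letters followed by a full tail.} Indeed, sort the tail. The positive letters now form an initial block. It is full in type $\mathsf A$, as one sees by projecting $\g_1$ onto $\bigoplus_{a>0}\Hom(\BV_a,\BV_{a+1})$, so it can be sorted too.

Let $M>0$ be the largest degree in $\BV$. If a full word begins with $\dim\BV_M$ letters $M$, then a similar projection shows that the remaining tail is full. Such a word is good by {\sf (G)}.

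A maximal torus of the centraliser of the triple, with Lie algebra containing $y$, gives an orthogonal decomposition
\begin{equation}\label{eq:dec}
\BV=(\Delta_1\oplus\Delta_1^*)\oplus\dots\oplus(\Delta_k\oplus\Delta_k^*)\oplus\delta .
\end{equation}
Here the $\Delta_i$ are isotropic segments, $\delta$ is a sum of distinct symmetric segments, and $k\ge1$ is the dimension of the torus. Every element of $\g_1$ has such a decomposition, with $k\ge0$. A symmetric segment carries an invariant form of the required kind precisely when $\g$ is orthogonal and the degrees lie in $\BZ$, or $\g$ is symplectic and they lie in $\frac12+\BZ$. We call this {\it matching parity}. Otherwise $\delta=0$.

As in type $\mathsf A$, after ordering and orienting the $\Delta_i$ according to $y$, the ideal $\ce$ is equivalent to $w=(\Delta_1,\dots,\Delta_k;\delta)$. Here and below, a space written after the semicolon stands for its sorted word. We must show that $w$ is good.

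\smallskip
{\bf Case 1: $c>0$.} Then $k=1$, and the midpoint of $\Delta_1$ is at least $\frac12$. The first letter is positive, and the rest of $w$ is full by {\sf (F)}. Now apply {\sf (G)}.

\smallskip
From now on $c\le0$, so $e$ is generic. Its restriction to any sum of the orthogonal summands in~\eqref{eq:dec} is then generic, and segments from different summands are unlinked. If $k\ge2$, we may therefore permute the $\Delta_i$. We may also replace any of them by its dual, because the proper tails $(\Delta_k;\delta)$ and $(\Delta_k^*;\delta)$ are both full.

\smallskip
{\bf Case 2: $k\ge2$ and some $\Delta_i$ is not symmetric.} We may assume that $\Delta_1=[a,b]$ with $a+b>0$. If $a>0$, then {\sf (G)} applies. Otherwise, delete the positive initial letters $b,\dots,1-a$. This replaces $\Delta_1$ by $[a,-a]$. A segment linked with $[a,-a]$ is linked with $\Delta_1$ or $\Delta_1^*$, so no other summand contains one. Hence the tail is full, and {\sf (G)} applies again.

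\smallskip
{\bf Case 3: $k=1$ and $\Delta_1$ is not symmetric.} Then $\Delta_1=[-p,b]$ with $-p\le b<p$.

Suppose that $b\ge0$. The parity is not matching, for otherwise $[-p,p]\oplus[-b,b]$ would give an element with a longer Jordan chain on the graded space $\Delta_1\oplus\Delta_1^*$. Thus $\delta=0$. In this parity, the word of any single segment $\Gamma$ is full. Indeed, a generic element on $\Gamma\oplus\Gamma^*$ has at most two Jordan chains. By~\eqref{eq:dec} they form an isotropic dual pair, and comparing degrees shows that this pair is $\Gamma,\Gamma^*$. So $w$ is good by {\sf (G)} if $b>0$.

Now let $b\le0$. If $M>p$, then all letters $M$ commute to the front, and $w$ is good.

Suppose that $M=p\ge\frac32$, so that $p\ge b+2$. The letter $-p$ commutes to the end of $w$, where it can be replaced by $p$ without changing the ideal. No segment of $\delta$ has top $p-1$, since $\Delta_1$ would precede it. Hence the word of $\delta$ either begins with $(p,p-1)$ followed by smaller letters, or contains neither of these two letters. In both cases the final $p$ commutes through $\delta$. Then all letters $p$ commute to the front, and $w$ is good.

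Finally, $M=p\le1$ forces the rank to be at most $2$. Indeed, $\delta=0$ if $\Delta_1=[-1,0]$; the segment $[0]$ is not in $\delta$ if $\Delta_1=[-1]$; and $\dim\delta\le2$ if $\Delta_1=[-\frac12]$.

\smallskip
{\bf Case 4: all segments are symmetric.} Then $w\approx(\Delta;\tau)$, where $\Delta=[-p,p]$ is any segment that occurs at least twice in $\BV$, and $\tau$ is the complement of $\Delta\oplus\Delta^*$. This word is good in the following two situations.

(a) {\it Some segment of $\tau$ has top $d\notin\{0,p+1\}$.} Let $r$ be its multiplicity in $\tau$. The top vectors of these $r$ chains span an isotropic subspace killed by $e$. So the tail $\tau$ may be replaced by the full word $(d^r;\tau')$, where $\tau'$ is obtained by shortening each of these chains at both ends. Since $[d]$ and $\Delta$ are unlinked, $w\approx(d^r,\Delta;\tau')$. This is good by {\sf (F)} and {\sf (G)}.

(b) {\it We have $p\ge1$, and no segment of $\tau$ has top $p-1$.} Then $[p]$ and $[-p]$ are linked neither with each other nor with a segment of $\tau$. Hence both tails $(\pm p;\tau)$ are full, and
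\[
w\approx(p,p-1,\dots,1-p,p;\tau)\approx(p,p,p-1,\dots,1-p;\tau).
\]
This is good by {\sf (F)} and {\sf (G)}.

Take $p$ as large as possible. If neither (a) nor (b) applies, then $p\le1$, and $\tau$ consists of copies of $[0]$ and at most one copy of $[-p-1,p+1]$. Moreover, $[0]$ occurs if $p=1$. This leaves four families of Jordan types, with $s\ge1$.
\begin{itemize}
\item $(3,1^s)$. Here $w\approx(0,1,0,\dots,0)\approx(1,0,\dots,0)$.
\item $(4,2,2)$. Here $w$ is the word of the move $\GR{C}{4}$.
\item $(5,3,3,1^s)$. For $s=1$, $w$ is the word of the move $\GR{D}{6}$. For $s\ge2$, apply (a) with $\Delta=[0]$ and $d=2$.
\item $(3,3,1^s)$. Here $w\approx(1,0,-1,0,\dots,0)$. In the symplectic case, the tail after the first letter is full, since $Sp(\BV_0)$ is transitive on nonzero vectors; so {\sf (G)} applies. In the orthogonal case, $s=1$ gives the move $\GR{B}{3}$, and $s=2$ gives $w\approx(1,0,0,-1)$, the move $\GR{D}{4}$. For $s\ge3$, take $\Delta=[0]$, so that $w\approx(0,1,1,0,\dots,0)$. If $s\ge4$, this word is full in type $\mathsf A$ and can be sorted. If $s=3$, then $(0,1,1,0)\approx(1,0,0,1)$, as both blocks give the orbit of $2\times2$ matrices of rank one. The tail $(0,0,1)$ is full in $\mathfrak{so}_7$, because its ideal contains a non-isotropic vector of $\BC^5$. So {\sf (G)} applies.
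\end{itemize}
This proves the claim.

It remains to see which moves occur. For $\g=\mathfrak{so}_{2n+1}$, each $\g[x]$ is a sum of algebras $\mathfrak{gl}$, an odd orthogonal algebra with degrees in $\BZ$, and an even orthogonal algebra with degrees in $\frac12+\BZ$. The last of these never leads to the moves $\GR{D}{4}$ or $\GR{D}{6}$. For $\mathfrak{sp}_{2n}$ (resp.\ $\mathfrak{so}_{2n}$), only algebras $\mathfrak{gl}$ and symplectic (resp.\ even orthogonal) algebras appear. Theorem~\ref{thm:classical} follows. \qed

\section{Contractibility}

\noindent
The {\it $N$-region} of a nilpotent orbit $\co\subset\g_1$ is
\[
N_\co=\{x\in E^+\mid\g_1(x;{\ge}1)\in\cI_\co\}.
\]
To describe it locally, let $\el$ be a $\BZ$-graded reductive algebra and $S\subset\el_1$ a locally closed union of orbits. Define the cone
\[
R_S=\{y\in E\mid y\text{ is dominant for }\el_0\ \text{ and }\ \co(\el_1(y;{\ge}0))\subset S\}.
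\]
By~\eqref{eq:loc}, near $x\in E^+$ the set $N_\co$ coincides with $x+R_S$, where $S\subset\g[x]_1$ is the union of the orbits that $\iota_x$ sends to $\co$. This $S$ is locally closed, since the map on orbits preserves order. In the same way, $R_S$ coincides with $y+R_{S_y}$ near a dominant point $y$, for a locally closed $S_y\subset\el^y_1$.

We use McCord's theorem~\cite{mcc} in the following form. If $\pi:X\to\Sigma$ maps a space to a poset and all sets $\pi^{-1}(\Sigma_{\le\sigma})$ are open and contractible, then $X$ is weakly homotopy equivalent to the nerve of $\Sigma$.

\subsection{An acyclicity lemma}
We need two facts about the cdh topology on separated schemes of finite type over $\BC$. First, the henselian valuation rings over $\BC$ form a conservative family of points~\cite[Theorems~2.3 and~2.6]{gk}. Second, if $X$ is smooth and irreducible and $A$ is an abelian group, then $H^*_{\rm cdh}(X,A)=H^*_{\rm Nis}(X,A)=A$, placed in degree $0$~\cite[Proposition~13.27]{mvw}.

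\begin{lm}\label{lm:acyclic}
Let $\el$ be semisimple and $\BZ$-graded by $\chi$. Let $S\subset\el_1$ be a nonempty open union of orbits $\co$, all with $h_\co\ne2\chi$. Then $R^-=\{y\in R_S\mid(\chi,y)<0\}$ has the cohomology of a point, with coefficients in any abelian group $A$.
\end{lm}
\begin{proof}
The hyperplanes of the roots of degree $0$ and $1$ cut $R^-$ into relatively open convex cells. Let $\Sigma$ be the set of cells, with $\sigma\le\tau$ if $\tau\subset\overline\sigma$. The union of the cells $\sigma\le\tau$ is open in $R^-$ and star-shaped about any point of $\tau$. So $R^-$ is weakly equivalent to the nerve of $\Sigma$.

For $y\in\sigma$, the ideal $\ah_\sigma=\el_1(y;{\ge}0)$ and the parabolic subgroup $P_\sigma$ with Lie algebra $\el_0(y;{\ge}0)$ depend only on $\sigma$, and both increase with $\sigma$. The varieties
$Z_\sigma=L_0\times_{P_\sigma}(\ah_\sigma\cap S)$
thus form a diagram indexed by $\Sigma$. They are proper over $S$. Since $S$ is open, they are also smooth and irreducible. Consider the simplicial scheme $Z_\bullet$ over $S$ given by
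\[
Z_n=\bigsqcup_{\sigma_0\le\dots\le\sigma_n}Z_{\sigma_0}.
\]

Let $K\supset\BC$ be a field and $v\in S(K)$. We claim that the fibre of $Z_\bullet(K)$ over $v$ is contractible. Let $\mathcal B$ be the vectorial Tits building of $L_0$ over $K$, with its CAT(0) metric. Its points are $\xi=gy$, with $g\in L_0(K)$ and $y$ dominant. The subspace $\el_1(\xi;{\ge}0)\subset\el_1\otimes K$ and the number $(\chi,\xi):=(\chi,y)$ are well defined. Put
\[
C_v=\{\xi\in\mathcal B\mid v\in\el_1(\xi;{\ge}0),\ (\chi,\xi)<0\}.
\]
The points of $Z_\sigma(K)$ over $v$ correspond to the cells $g\sigma$ contained in $C_v$. So the fibre is the nerve of the poset of cells of $C_v$, and it is weakly equivalent to $C_v$ by the argument used for $R^-$.

Any two points of $\mathcal B$ lie in an apartment. There $C_v$ is given by linear inequalities, because $\chi$ is central in $\el_0$. Hence $C_v$ is convex. It is also nonempty. Indeed, $v$ lies in a triple defined over $K$, whose element $h$ is $L_0(K)$-conjugate to $h_\co$ for some $\co\subset S$. The point $\xi=\frac12h-\chi$ commutes with $v$, and $(\chi,\xi)=-|\xi|^2<0$ by~\eqref{eq:sl2}. This proves the claim.

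By the valuative criterion of properness, the claim also holds for points with values in a valuation ring. Hence the complex of cdh sheaves $\BZ[Z_\bullet]$ is a resolution of $\BZ[S]$. It gives a spectral sequence
\[
E_1^{p,q}=H^q_{\rm cdh}(Z_p,A)\ \Longrightarrow\ H^{p+q}_{\rm cdh}(S,A).
\]
The rows with $q>0$ vanish, and the row $q=0$ is the cochain complex of the nerve of $\Sigma$. Since $S$ is smooth and irreducible, the lemma follows.
\end{proof}

\subsection{Absence of critical points}
Let $\MS(\cF)$ denote the microsupport of a bounded complex $\cF$ of sheaves of abelian groups on a manifold. We recall three results from~\cite{ks}.
\begin{itemize}
\item[\sf (S1)] Microsupport is closed, local, and compatible with pullback along submersions. It lies in the zero section if and only if $\cF$ has locally constant cohomology (Proposition~5.4.5).
\item[\sf (S2)] Let $\varphi$ be a proper smooth function such that $d\varphi(x)\notin\MS(\cF)$ whenever $a\le\varphi(x)<b$. Then $R\Gamma(\{\varphi<b\},\cF)\to R\Gamma(\{\varphi<a\},\cF)$ is an isomorphism (Corollary~5.4.19).
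\item[\sf (S3)] Let $\cF$ be conic on $E$, with Fourier--Sato transform $\cF^\wedge$. Then $(y,\eta)\in\MS(\cF)$ if and only if $(\eta,-y)\in\MS(\cF^\wedge)$ (Theorem~5.5.5). For an open convex cone $U$ with dual cone $U^\circ$, one has $R\Gamma(U,\cF^\wedge)=R\Gamma_{U^\circ}(E,\cF)$ (Proposition~3.7.12).
\end{itemize}

\begin{prop}\label{prop:ss}
Let $\el$ be reductive and $\BZ$-graded, and let $\chi\in E$ be any element that defines the grading. Let $S\subset\el_1$ be a locally closed union of orbits $\co$, all with $h_\co\ne2\chi$. Let $\cL$ be a local system on $R_S$, and put $\cF=Rj_*\cL$, where $j:R_S\hookrightarrow E$. Then $(0,\chi)\notin\MS(\cF)$.
\end{prop}
\begin{proof}
We use induction on $\dim[\el,\el]$. The complex $\cF$ is pulled back from $E\cap[\el,\el]$. By {\sf (S1)}, the assertion is clear if $\chi\notin[\el,\el]$, and otherwise we may assume that $\el$ is semisimple. We may also assume that $S\ne\varnothing$, which implies $\chi\ne0$. Let $\BS$ be the unit sphere in $E$, and put $\BS_a=\{y\in\BS\mid(\chi,y)<a\}$.

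Suppose that $y\in\BS$, $c\in\BR$ and $(y,\chi-cy)\in\MS(\cF)$. Then $y$ is dominant. Near $y$, the complex $\cF$ is a translate of a complex of the same kind for $(\el^y,S_y)$, and $\chi-cy$ defines the grading of $\el^y$. By induction, $\chi=\frac12h+cy$ for a triple in $\el^y$ with $e\in S_y$. It follows that $c=(\chi,y)$ and $c^2=|\chi|^2-\frac14|h|^2$, so only finitely many values of $c$ occur. Also $e$ is generic in $\el_1^y$, so $y\in R_S$. If $c\ge0$, then $\el_1(y;{\ge}0)$ is full, as in Proposition~\ref{prop:descent}, and so $S$ contains the dense orbit. The value $c=0$ is impossible, since that orbit would then have $h_\co=2\chi$.

We deduce that, for all small $\esi>0$, restriction gives an isomorphism
\begin{equation}\label{eq:restr}
R\Gamma(E,\cF)\xrightarrow{\ \sim\ }R\Gamma(\BS_\esi,\cF).
\end{equation}
Suppose first that $S$ does not contain the dense orbit. Then $0\notin R_S$, so $R\Gamma(E,\cF)=R\Gamma(\BS,\cF)$. All the values $c$ above are negative, and {\sf (S2)} on $\BS$ gives~\eqref{eq:restr}. Suppose next that $S$ contains the dense orbit. Then $S$ is open, the cone $R_S$ contains $0$, and $\cL$ is constant. By {\sf (S2)}, we have $R\Gamma(\BS_\esi,\cF)=R\Gamma(\BS_0,\cF)=R\Gamma(R^-,\cL)$. Now~\eqref{eq:restr} follows from Lemma~\ref{lm:acyclic}.

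The cones $\{y\mid(\chi,y)\ge\esi|y|\}$ are dual to arbitrarily narrow open cones around $\chi$. By~\eqref{eq:restr} and {\sf (S3)}, the stalk of $\cF^\wedge$ at $\chi$ is zero.

Since $c=0$ does not occur, $(y,\chi)\notin\MS(\cF)$ for $y\in\BS$. As $\BS$ is compact and $\cF$ is conic, $(y,\eta)\notin\MS(\cF)$ for all $y\ne0$ and all $\eta$ near $\chi$. By {\sf (S3)} and {\sf (S1)}, $\cF^\wedge$ is locally constant near $\chi$. Hence it vanishes near $\chi$, and $(0,\chi)\notin\MS(\cF)$ by {\sf (S3)}.
\end{proof}

\begin{thm}\label{thm:contr}
For any graded semisimple Lie algebra and any nilpotent orbit $\co\subset\g_1$, the region $N_\co$ and the poset $\cI_\co$ are contractible.
\end{thm}
\begin{proof}
Put $x_0=\frac12h_\co\in N_\co$. Let $\cL$ be a local system on $N_\co$ and $\cF$ its derived direct image on $E$. Near $x\in E^+$, write $N_\co=x+R_S$ as above. If $S$ contains an orbit with $h=2x$, then $\g_1(x;{\ge}1)$ is the Dynkin ideal of $\co$ and $x=x_0$. So Proposition~\ref{prop:ss} shows that $(x,x)\notin\MS(\cF)$ for all $x\ne x_0$. Applying {\sf (S2)} to $|x|^2$ and exhausting $E$ by balls, we get
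\[
R\Gamma(N_\co,\cL)=R\Gamma(N_\co\cap\{|x|<r\},\cL)\qquad\text{for every }r>|x_0| .
\]

The proof of Proposition~\ref{prop:descent}(i), applied to $\mathcal C=\cI_\co$, shows that $x_0$ is the only shortest vector in the closure of $N_\co$. If $r$ is close to $|x_0|$, the set $N_\co\cap\{|x|<r\}$ therefore lies in a small neighbourhood of $x_0$, and it is star-shaped about $x_0$. Thus $R\Gamma(N_\co,\cL)$ maps isomorphically to the stalk $\cL_{x_0}$, for every $\cL$.

Taking $\cL$ constant, we see that $N_\co$ is connected and acyclic. Taking the regular representation of $\pi_1(N_\co)$, we see that this group is trivial. Being semialgebraic, $N_\co$ is contractible.

Finally, consider the map $N_\co\to\cI_\co$, $x\mapsto\g_1(x;{\ge}1)$. The preimage of $\{\ce'\in\cI_\co\mid\ce'\subset\ce\}$ is open in $N_\co$. By Lemma~\ref{lm:half}, some point $x_\ce$ maps to $\ce$. If $x$ maps to $\ce'\subset\ce$, then every point of the line segment from $x$ to $x_\ce$ gives an ideal between $\ce'$ and $\ce$, and hence lies in $N_\co$. So the preimage is star-shaped, and McCord's theorem completes the proof.
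\end{proof}

\section{Ideals of minimal dimension}

\noindent
Let $\{e,h,f\}$ be a triple with $e\in\co$ and $h=h_\co$. Let $H$ be the stabiliser of $e$ in $G_0$ and $B_H$ a Borel subgroup of $H$. Stabilisers in $B$ are solvable, so every $B$-orbit in $\co$ has dimension at least $\dim B-\dim B_H$. As observed by Sommers~\cite{som}, the same bound then holds for every ideal in $\cI_\co$. We write $\nu(K)$ for the dimension of the flag variety of an algebraic group $K$.

\begin{lm}\label{lm:min}
Let $\g$ be semisimple and $\BZ$-graded by $\chi=\frac12h$. Then there is a full ideal of codimension $\nu(G_0)-\nu(H)$ in $\g_1$.
\end{lm}
\begin{proof}
We use induction on $\dim\g$, starting from $\g=0$. The Lie algebra $\rr$ of $H$ is the centraliser of the triple, so it is reductive.

Suppose that $\rr\ne0$. After conjugating $e$, choose a nonzero $y\in\rr\cap E^+$. By induction, there is a full ideal $\ah\subset\g_1^y$ of codimension $\nu(G_0^y)-\nu(H^y)$. The ideal $\ah\oplus\g_1(y;{>}0)$ contains a conjugate of $e$, so it is full. It has the required codimension, because surjectivity of $\ad e:\g_0\to\g_1$ gives
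\[
\dim\g_1(y;{<}0)=\dim\g_0(y;{<}0)-\dim\rr(y;{<}0).
\]

Suppose that $\rr=0$. Then $\dim\g_0=\dim\g_1$, and the complement of the dense orbit is the hypersurface $\{v\mid\det(\ad v:\g_0\to\g_1)=0\}$. There are finitely many orbits, so some $e'\in\g_1$ has an orbit of codimension one. Include it in a triple $\{e',h',f'\}$, and conjugate so that $y=\chi-\frac12h'\in E^+$. Here $y\ne0$, since $e'$ is not generic. Hence the one-dimensional stabiliser of $e'$ in $\g_0$ is $\BC y$.

We have $\g_1(y;{\le}0)=\g_1(h';{\ge}2)\subset[\g_0,e']$. Therefore $\ad e':\g_0(y;{<}0)\to\g_1(y;{<}0)$ is bijective. The algebra $[\g^y,\g^y]$ is graded by $\frac12h'$, and the stabiliser of $e'$ in its degree zero part is trivial. By induction, there is a full ideal $\ah\subset\g^y_1$ of codimension $\nu(G_0^y)$. Conjugating $e'$ by $G_0^y$, we may assume that $e'\in\ah$. Then $\ah\oplus\g_1(y;{>}0)$ is full, of codimension $\nu(G_0^y)+\dim\g_0(y;{<}0)=\nu(G_0)$.
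\end{proof}

\begin{thm}\label{thm:min}
For any graded semisimple Lie algebra and any nilpotent orbit $\co\subset\g_1$, the least dimension of an ideal in $\cI_\co$ is $\dim B-\dim B_H$. It is attained by an ideal $\ah\oplus\g_1(h;{>}2)$, where the subspace $\ah$ is the closure of a $B^h$-orbit of minimal dimension in $\co\cap\g_1(h;2)$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lm:min} to the derived algebra of $\g[\frac12h]$. Since $H^h$ is a Levi subgroup of $H$, we get a full ideal $\ah\subset\g_1(h;2)$ of codimension $\nu(G_0^h)-\nu(H)$. Then $\ce=\iota_{h/2}(\ah)$ lies in $\cI_\co$. Let $P$ have Lie algebra $\g_0(h;{\ge}0)$. The Dynkin ideal has dimension $\dim P-\dim H$, so
\[
\dim\ce=\bigl(\dim P-\nu(G_0^h)\bigr)-\bigl(\dim H-\nu(H)\bigr)=\dim B-\dim B_H .
\]
Likewise $\dim\ah=\dim B^h-\dim B_{H^h}$. This is a lower bound for the dimension of a $B^h$-orbit in $\co\cap\g_1(h;2)=G_0^h{\cdot}e$. Hence any such orbit contained in $\ah$ is dense in $\ah$ and has minimal dimension.
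\end{proof}

For $m=1$, the second assertion is \cite[Conjecture~4.3]{py}.

\section{Some counterexamples and problems}

\noindent
In this section $m=1$, and $d_{\sf max}(\co)$ is the largest dimension of an ideal in $\cI_\co$.

\begin{ex}
A minimal element of $\cI_\co$ need not have minimal dimension. This answers \cite[Section~7, Question~2]{py}. In $\mathfrak{sl}_7$, let $\ce$ be generated by the matrix units $E_{14}$, $E_{45}$, $E_{57}$. It has dimension $14$. Its orbit is induced from $(2,1,1)\times(2,1)$, so it has partition $(4,2,1)$. For $X\in\ce$, we have $X^3=x_{14}x_{45}x_{57}E_{17}$. Thus $X^3=0$ on every smaller ideal, and $\ce$ is minimal in its class. But the least dimension in this class is $27-14=13$.
\end{ex}

\begin{ex}
Conjecture~3.5 of~\cite{py} says that a non-rigid orbit $\co$ can be induced from an orbit $\co'$ in the Levi factor of a proper parabolic $\p$ so that $d_{\sf max}(\co)=d_{\sf max}(\co')+\dim\p^{nil}$. This fails for the orbit $\co$ with partition $(4^3,2^3,1^s)$ in $\mathfrak{sp}_{s+18}$, for every even $s\ge18$.

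Let $x=(2,\frac32,1,1,1,\frac12,\frac12,0,\dots,0)$ and $\ce=\g(x;{\ge}1)$. Counting roots gives
\[
\dim\ce=28+7+5(s+4)=5s+55 .
\]
In $\mathfrak{gl}_{s+18}$, the element $2x$ is the Dynkin element of $(5,4,3,3,2,1^{s+1})$. The symplectic collapse of this partition is $(4^3,2^3,1^s)$, so $\ce\subset\overline\co$. Also $\ce$ meets $\co$: take self-dual Jordan chains through the eigenvalues $[-\frac32,\frac32]$ and $[-\frac12,\frac12]$ of $x$, and the chains $[-1,2]$ and $[0,1]$ together with their duals. Hence $d_{\sf max}(\co)\ge5s+55$.

Induction from $\mathfrak{gl}_k\oplus\mathfrak{sp}_{2n}$, with the zero orbit in $\mathfrak{gl}_k$, adds $2$ to the first $k$ parts and then takes the collapse~\cite[7.3]{cm}. If the collapse is nontrivial, the result has an even part of multiplicity exactly two. Otherwise its $k$-th part exceeds the next by at least $2$. All orbits in $\mathfrak{gl}_k$ are Richardson, and induction is transitive. So $\co$ is induced only from the rigid orbit $\co'=\{0\}\times(2^6,1^s)$ of $\mathfrak{gl}_3\oplus\mathfrak{sp}_{2n}$, where $2n=s+12$. Here $\dim\p^{nil}=6n+6$.

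Identify $\mathfrak{sp}_{2n}$ with $S^2\BC^{2n}$, using a basis in which $v_i$ is paired with $v_{2n+1-i}$. An ideal is spanned by the products $v_iv_j$ with $j\le\ell_i$, for a self-conjugate partition $(\ell_i)$. Suppose that its orbit is $(2^6,1^s)$. Its elements have rank at most $6$, so $\ell_4\le6$. They have square zero, so $\ell_1+\ell_2\le2n$; otherwise the ideal contains $v_1v_{2n+1-\ell_2}+v_2v_{\ell_2}$, whose image is not isotropic. In particular, $\ell_3\le n$. The dimension $\sum_i\max(\ell_i-i+1,0)$ is thus at most $(2n-1)+(n-2)+6=3n+3$. Hence
\[
d_{\sf max}(\co')+\dim\p^{nil}\le9n+9=\tfrac92s+63<5s+55 .
\]
\end{ex}

{\bf Problems.}
\begin{enumerate}
\item Find a smallest set of moves that generates the equivalence in each exceptional type.
\item For $e\in\co(\ce)$, the component group of the centraliser of $e$ permutes the components of the fibre of $G\times_B\ce\to\g$ over $e$. This action refines the partition of $\cI$ by orbits, cf.~\cite{fenn}. Are the finer classes connected?
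\end{enumerate}

\end{document}
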